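\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\newcommand{\bR}{\mathbb R}
\newcommand{\eT}{\mathcal T}
\newcommand{\ra}{\rightarrow}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[A short proof of the currential homotopy formula]{A short proof of the currential homotopy formula for vertical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cibotaru's homotopy formula, which computes the limit of a form pulled back along a vertical Morse-Bott-Smale flow. One induction, whose step is Stokes' theorem on a cylinder, yields both the finiteness of the relevant volumes and the value of the limit. We build no global resolution with corners and use no support theorem for flat currents. The flow need not be linear near the critical manifolds.
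\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

A smooth form and a singular cycle in the same cohomology class can often be joined by a flow. Harvey and Lawson \cite{HL1,HL2} made a method of this. If the graphs of the flow sweep out a finite volume, then the pull-backs of a form converge as currents, and integration in time gives a homotopy between the form and its limit. Latschev \cite{La} extended the method to Morse-Bott functions. Cibotaru \cite{Ci} extended it to sections of fiber bundles, where it refines results such as the Chern-Gauss-Bonnet theorem.

This note contains a new proof of the main result of \cite{Ci}. The terminology is recalled in Sections \ref{s2}, \ref{s3} and \ref{s5}.

\begin{theorem}[{\cite[Theorem 1.1]{Ci}}]\label{main}
Let $\pi:P\ra B$ be a fiber bundle over an oriented manifold and let $g$ be a vertically complete metric on $P$. Let $f:P\ra\bR$ be smooth and proper on the fibers, with a vertical gradient $X$ which is complete and locally constant Morse-Bott-Smale. Let $\phi_t$ be the evolution under $X$ of a section $\phi_0$ transversal to all the stable manifolds $S(F)$, and let $\omega\in\Omega^k(P)$ be such that $(g,\omega,X,\phi_0)$ is strongly atomic. Then $\phi_t^*\omega$ converges locally in the flat norm, and
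\begin{equation}\label{limit}
\lim_{t\ra\infty}\phi_t^*\omega=\sum_{\codim S(F)\leq k}\Res^u_F(\omega)\,[\phi_0^{-1}(S(F))],
\end{equation}
where $\Res_F^u(\omega)=\tau_F^*\int_{U(F)/F}\omega$. The integrals $\eT_\infty(\omega)=\int_0^\infty\phi_t^*(\iota_X\omega)\,dt$ and $\eT_\infty(d\omega)$ converge in $L^1_{\rm loc}$, and
\begin{equation}\label{homotopy}
\lim_{t\ra\infty}\phi_t^*\omega-\phi_0^*\omega=(-1)^kd[\eT_\infty(\omega)]+\eT_\infty(d\omega).
\end{equation}
Under the integrability condition of Definition \ref{integrable}, the right hand side of \eqref{limit} converges absolutely. Without that condition, \eqref{limit} still holds, in the improper sense \eqref{improper}.
\end{theorem}

Two hypotheses need a comment when the fiber is not compact. By vertical completeness we mean the existence of the cut-off functions that the proof in \cite{Ci} draws from completeness of the fibers. If one asks only that each fiber be complete, with no uniformity along the base, the theorem is false (Example \ref{counter}). The norm in the integrability condition is discussed in Remark \ref{norm}.

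We now compare the proof with earlier ones. Following Latschev, \cite{Ci} covers the closure of the flow-out by a compact manifold with corners. This takes a blow-up and a change of smooth structure at each critical level. The construction is used three times, to bound the volumes of the flow-out, of the unstable manifolds and of the sets $\phi_0^{-1}(S(F))$, and separate arguments are needed where the section meets a critical manifold. The limit is then identified by showing that multiply broken trajectories are negligible and applying Federer's support theorem \cite[4.1.20]{Fe}. That proof also takes the flow to be \emph{tame}, that is, equal to $(e^tx,e^{-t}y,z)$ near each critical point. For Morse functions, Minervini \cite{Mi} (see also \cite{HM}) removed tameness from the theorem of Harvey and Lawson by means of horned stratifications. Cibotaru and Pereira \cite{CP} removed it from the homotopy formula for compact fibers, again by a resolution, and left the Morse-Bott case aside.

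Here the induction is on the formula itself, with a base that changes at each step. Near one point of $B$ we cut the trajectories where they leave a small box around a critical point. The part before the cut is a cylinder, and Stokes' theorem applies to it. The exit points form a new transversal section, whose base has a boundary corresponding to infinite exit time. We prolong this section past the boundary by keeping it constant along a collar. It is then a section over a manifold \emph{without} boundary, at a higher level of $f$, so the inductive hypothesis applies. The test form has to be cut off along the collar, and the derivative of the cut-off produces exactly the integral over the rest of the unstable manifold. Thus corners do not accumulate, local constructions are never glued, and the limit is found together with the volume bounds.

Several ingredients are borrowed. Climbing the critical levels, with the Smale condition ensuring transversality at the next one, is the strategy of \cite{HL1,La,Ci}. Lemma \ref{local} is a form of the inclination lemma. In the tame case it is a one-line formula, essentially the substitution in the proof of \cite[Theorem 3.12]{Ci}. For other metrics we prove it in Appendix \ref{app} by Shilnikov's boundary value method \cite{Sh}; compare \cite{De,Br,We}. Compactifying time in that problem is Minervini's idea \cite{Mi}, also used in \cite{CP}. Outer collars are familiar from the theory of Kuranishi structures \cite{FOOO}. What we contribute is the induction of Section \ref{s4}. The only result from dynamics that we quote is the stable manifold theorem, which is needed to state \eqref{limit}.

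\section{\bf Vertical flows and atomic tuples}\label{s2}

Let $n=\dim B$ and $\bR_+=[0,\infty)$. We may assume $k\leq n$. Let $\Phi_t$ be the flow of $X$ and put $\phi(t,w)=\phi_t(w)=\Phi_t(\phi_0(w))$. As in \cite{Ci}, a form $\theta$ on $B$ acts on test forms by $\eta\mapsto\int_B\theta\wedge\eta$, and $dT(\eta):=T(d\eta)$. Products carry the product orientation, and boundaries are oriented with the outward vector first.

The form $\eT_t(\omega)=\int_0^t\phi_s^*(\iota_X\omega)\,ds$ acts by
\[
\eT_t(\omega)(\eta)=\int_{[0,t]\times B}\phi^*(\omega\wedge\pi^*\eta).
\]
For a test form $\eta$ of degree $n-k$, Stokes' theorem gives
\begin{equation}\label{finite}
\begin{split}
\int_B(\phi_t^*\omega-\phi_0^*\omega)\wedge\eta&=\int_{[0,t]\times B}\phi^*d(\omega\wedge\pi^*\eta)\\
&=(-1)^k\eT_t(\omega)(d\eta)+\eT_t(d\omega)(\eta).
\end{split}
\end{equation}

Let $B^\circ=\{X\circ\phi_0\neq0\}$. Outside $\bR_+\times B^\circ$ the map $\phi$ has rank $n$, so it annihilates all $(n+1)$-forms. On $\bR_+\times B^\circ$ we use the metric induced by the injective immersion $(t,w)\mapsto(\phi_t(w),\phi_0(w))\in P\times P$.

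\begin{definition}
The tuple $(g,\omega,X,\phi_0)$ is strongly atomic if, in this metric, $|\phi^*\omega|$ and $|\phi^*d\omega|$ are integrable on $\bR_+\times(K\cap B^\circ)$ for every compact $K\subset B$.
\end{definition}

In \cite[Definition 5.1]{Ci} the norms are taken before restricting to the immersed manifold, so the condition there implies this one.

\begin{prop}\label{soft}
For a strongly atomic tuple, $\eT_t(\omega)$ and $\eT_t(d\omega)$ converge in $L^1_{\rm loc}$, the forms $\phi_t^*\omega$ converge locally in the flat norm, and \eqref{homotopy} holds.
\end{prop}
\begin{proof}
The metric dominates $\phi_0^*g$, so $|\phi^*\pi^*\eta|$ is bounded for each test form $\eta$. Hence $\phi^*(\omega\wedge\pi^*\eta)$ is integrable when $\deg\eta=n+1-k$. Taking for $\eta$ bump functions times coordinate forms, we see that $\int_0^\infty|\phi_t^*(\iota_X\omega)|\,dt$ is locally integrable on $B$. The same holds for $d\omega$. This proves the first claim, and the others follow from \eqref{finite}.
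\end{proof}

It remains to prove \eqref{limit}.

\section{\bf Normal sections near a critical manifold}\label{s3}

Let $f$ be a proper Morse-Bott function on a Riemannian manifold $M$, with complete gradient flow $\Phi_t$. Its connected critical manifolds $F$ are compact, and finitely many of them lie in any bounded range of $f$. Write $S(q)$ and $U(q)$ for the sets of points that tend to $q$ as $t\ra+\infty$ and $t\ra-\infty$, and $S(F)$, $U(F)$ for their unions over $q\in F$. We use the stable manifold theorem in the following form; see \cite[Proposition 3.2 and the Appendix]{AB}.

\begin{theorem}\label{stable}
A forward trajectory that stays in a compact set converges to a critical point. The sets $S(F)$ and $U(F)$ are injectively immersed copies of the negative and positive eigenbundles of the Hessian over $F$, tangent to these bundles along $F$. The endpoint maps $S(F)\ra F$ and $U(F)\ra F$ are smooth, and near $F$ they are locally trivial disc bundles.
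\end{theorem}

Each $q\in F$ is therefore the center of an \emph{adapted chart} $(x,y,z)$, in which the local stable manifold is $\{x=0\}$, the local unstable manifold is $\{y=0\}$, and both endpoint maps are given by $z$. Indeed, the first two conditions can be met because the two manifolds intersect transversally along $F$. If the endpoint maps are then $e^-(y,z)$ and $e^+(x,z)$, replace $z$ by $e^-(y,z)+e^+(x,z)-z$. Here $x\in\bR^p$, where $p=\codim S(F)$.

The only part of the Smale condition that we need is
\begin{equation}\label{smale}
U(q)\pitchfork S(F')\quad\text{for all critical points $q$ and critical manifolds $F'$.}
\end{equation}

\begin{definition}
The vertical gradient $X$ is locally constant Morse-Bott-Smale if, locally over $B$, there is a trivialization $P=B\times M$ in which $X=(0,\nabla f)$, where $M$ is one fiber and $f|_M$ is as above and satisfies \eqref{smale}. A section is s-normal if it is transversal to all the stable manifolds of $X$.
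\end{definition}

In such a trivialization $f$ will always mean $f|_M$, and we write $\phi_0(w)=(w,\sigma(w))$. We use the letters $F$, $S(F)$, $U(F)$ both in $M$ and in $P$. The section is s-normal exactly when $\sigma:B\ra M$ is transversal to all $S(F)$.

For an s-normal section let $\Sigma_F=\phi_0^{-1}(S(F))$, and define $\tau_F:\Sigma_F\ra F\subset P$ by $\tau_F=\lim_{t\ra\infty}\phi_t$. The candidate for the limit of the submanifolds $\phi_t(B)$ is the $n$-manifold
\[
Z=\bigsqcup_FZ_F,\qquad Z_F=\bigcup_{w\in\Sigma_F}U(\tau_F(w))\subset P .
\]
Thus $\pi:Z_F\ra\Sigma_F$ is the pull-back of $U(F)\ra F$ by $\tau_F$.

An orientation of $U(q)$, where $q=\tau_F(w)$, coorients $S(F)$ at $q$ and hence along the trajectory of $\phi_0(w)$. So it coorients $\Sigma_F$ at $w$. We orient $\Sigma_F$ with the normal directions first and $Z_F$ with the fiber first. The initial choice cancels in the orientation of $Z_F$, and also in the product $\Res^u_F(\omega)[\Sigma_F]$. By Fubini's theorem,
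\begin{equation}\label{fubini}
\int_{Z_F}\omega\wedge\pi^*\eta=\int_{\Sigma_F}\Res_F^u(\omega)\wedge\eta=:\big(\Res^u_F(\omega)[\Sigma_F]\big)(\eta)
\end{equation}
whenever the first integral converges absolutely. If $p>k$ the integrand vanishes, since $\deg\eta=n-k>\dim\Sigma_F$.

\begin{remark}\label{slide}
Sliding a section along the trajectories, that is, replacing it by $w\mapsto\phi_{s(w)}(w)$ with $s$ smooth, preserves s-normality and the oriented manifold $Z$. Indeed, the new differential differs from $d\Phi_s\circ d\phi_0$ by a multiple of $X$, which is tangent to all stable manifolds.
\end{remark}

Near a critical point we shall label a trajectory by its \emph{final} $x$-coordinate, and measure the time $s$ by $r=-1/s$. The next lemma says that in these variables the flow-out continues smoothly through $s=\infty$.

\begin{lemma}\label{local}
Let $\sigma:B\ra M$ be transversal to $S(F)$, let $\sigma(w_0)\in S(q)$ with $q\in F$, and replace $\sigma$ by $\Phi_T\circ\sigma$ for a suitable $T\geq0$. Then there are an adapted chart at $q$, coordinates $(a,b)\in\bR^p\times\bR^{n-p}$ centered at $w_0$ in which
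\[
\sigma(a,b)=(a,\alpha(a,b),\beta(a,b)),
\]
a closed ball $D\subset\bR^p$ and an open ball $N\subset\bR^{n-p}$ centered at $0$, a number $r_0=-1/s_0<0$, and a smooth map
\[
G=(h,\psi):[r_0,\infty)\times D\times N\ra B\times M
\]
with the following properties.
\begin{itemize}
\item[(i)] For $r=-1/s<0$ we have $G=\phi_s\circ h$ and $h(r,x,b)=(a_s(x,b),b)$, where $a_s(0,b)=0$. The map $h(r,\cdot,\cdot)$ is an embedding with positive Jacobian. Denote its image by $V_s$, and the interior of $V_{s_0}$ by $V$.
\item[(ii)] For $r\geq0$ we have $h(r,x,b)=(0,b)$ and $\psi(r,x,b)=(x,0,\beta(0,b))$.
\item[(iii)] The map $h$ is a diffeomorphism from $(r_0,0)\times\partial D\times N$ onto $V\setminus\{a=0\}$. If $-1/s(w)$ denotes the first coordinate of the preimage of $w$, then $w\in V_s$ exactly for $s_0\leq s\leq s(w)$.
\item[(iv)] On the image of $\psi$, the function $|x|$ has positive derivative along $X$ wherever $x\neq0$. Moreover $f(\psi(r,x,b))>f(F)$ for $x\in\partial D$.
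\end{itemize}
\end{lemma}

For the tame flow $(e^tx,e^{-t}y,z)$ one takes $s_0$ large and
\[
h=(\rho x,b),\qquad\psi=\big(x,\ \rho\,\alpha(\rho x,b),\ \beta(\rho x,b)\big),
\]
where $\rho=e^{1/r}=e^{-s}$ for $r<0$ and $\rho=0$ for $r\geq0$. The general case is proved in Appendix \ref{app}.

\section{\bf The homotopy formula with compact supports}\label{s4}

\begin{theorem}\label{core}
Let $X$ be locally constant Morse-Bott-Smale and let $\phi_0$ be s-normal.
\begin{itemize}
\item[(a)] Compactly supported $(n+1)$-forms on $P$ pull back to integrable forms on $\bR_+\times B$. Compactly supported $n$-forms on $P$ are integrable on $Z$.
\item[(b)] For every compactly supported $n$-form $\Theta$ on $P$,
\[
\int_{\bR_+\times B}\phi^*d\Theta=\int_Z\Theta-\int_B\phi_0^*\Theta .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The statement is local over $B$, so let $P=B\times M$. Fix $M$ and a level $\lambda$, and consider only forms supported in $\{f<\lambda\}$. After shrinking $B$, there is a $j$ such that every interval $[f(\sigma(w)),\lambda]$ contains at most $j$ critical values. We use induction on $j$, for all pairs $(B,\sigma)$ at once.

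By a partition of unity, it suffices to find a neighborhood $V$ of a given $w_0\in B$ such that (a) and (b) hold for forms with compact support in $V\times M$. By Stokes' theorem on $[0,T]\times V$ and Remark \ref{slide}, we may start the flow at any time $T$ instead of $0$.

\medskip
\noindent\emph{Case I: the trajectory of $\sigma(w_0)$ rises above the level $\lambda$.} Starting later, we may assume $f\circ\sigma>\lambda$ on $V$. Then all the integrands vanish.

\medskip
\noindent\emph{Case II: it does not.} Since $f$ is proper, the trajectory converges to a point of some $F$ with $f(\sigma(w_0))\leq f(F)\leq\lambda$. In particular this case does not occur when $j=0$. Apply Lemma \ref{local} and start the flow at time $s_0$. Reversing the orientation of $B$ changes the sign of every term in (b), so we may assume that $da\wedge db$ is positive. By (i) and (iii),
\[
[s_0,\infty)\times V=I\cup O,\qquad I=\{t\leq s(w)\},\quad O=\{t\geq s(w)\},
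\]
where $s(w):=\infty$ on $\{a=0\}$.

By (iii) and (iv), $\Sigma_F\cap V=\{a=0\}$. By (ii) and (iv), the part of $Z_F$ over $V$ is the union of
\[
\Delta=G(\{0\}\times D\times N)\qquad\text{and}\qquad E=\bigcup_{t\geq0}\Phi_t(\partial\Delta)\cong\bR_+\times\partial D\times N,
\]
which meet along $\partial\Delta$. On $\Delta$ the orientation of $Z_F$ is $dx\wedge db$.

\medskip
\noindent\emph{The new section.} Let
\[
B'=(r_0,\infty)\times\partial D\times N,\qquad\sigma'=\psi|_{B'} .
\]
This is an $n$-manifold without boundary (empty if $p=0$), which we orient as the boundary of $(r_0,\infty)\times D\times N$. Write $B'_-=\{r<0\}$, and $B'_+=\{r\geq0\}$ for the collar.

The map $\sigma'$ is transversal to every $S(F')$. On $B'_-$ this is Remark \ref{slide}, because $h$ identifies $\sigma'$ with $w\mapsto\Phi_{s(w)}\sigma(w)$. On $B'_+$ the map $\sigma'(r,\cdot,b)$ parametrizes a hypersurface transversal to $X$ in the unstable manifold of the point $(0,0,\beta(0,b))$. As $X$ is tangent to $S(F')$, the claim follows from \eqref{smale}. Since $f\circ\sigma'>f(F)$, the inductive hypothesis applies to $(B',\sigma')$. Denote the associated objects by $\phi'$ and $Z'$.

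Choose a smooth function $\chi(r)$ equal to $1$ for $r\leq0$ and to $0$ for $r\geq1$. Let $H=h\times\id:B'\times M\ra V\times M$. For a form $\Theta$ of any degree with compact support in $V\times M$, put
\[
\Theta'=\chi(r)\,H^*\Theta .
\]
It has compact support, because $h$ preserves $b$ and maps $\{r_0\}\times\partial D\times N$ outside $V$. So (a) holds for $\Theta'$ and for its differential, and when $\deg\Theta=n$,
\begin{equation}\label{ind}
\int_{\bR_+\times B'}\phi'^*d(\Theta')=\int_{Z'}\Theta'-\int_{B'}\chi\,G^*\Theta .
\end{equation}

\medskip
\noindent\emph{Before the exit.} Let $Q=[r_0,0]\times D\times N$. By (i) and (iii), the map $(r,x,b)\mapsto(-1/r,h(r,x,b))$ is an orientation preserving diffeomorphism between the interiors of $Q$ and $I$, and it turns $\phi$ into $G$. Our forms pull back by $G$ to smooth forms with compact support in $Q$. This proves (a) on $I$ and on $\Delta$, and Stokes' theorem on $Q$ gives
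\begin{equation}\label{before}
\int_I\phi^*d\Theta=\int_\Delta\Theta-\int_V\phi_{s_0}^*\Theta+\int_{B'_-}G^*\Theta .
\end{equation}
The same map takes $B'_-$ to the upper boundary $\{t=s(w)\}$ of $I$. Hence $h:B'_-\ra V\setminus\{a=0\}$ preserves orientation.

\medskip
\noindent\emph{After the exit.} Over $B'_-$ we have $\chi=1$, and $H$ identifies $\phi'_t$ with $w\mapsto\phi_{t+s(w)}(w)$. So $\bR_+\times B'_-$ is identified with $O$. By Remark \ref{slide}, the part of $Z'$ over $B'_-$ is identified with the part of $Z\setminus Z_F$ over $V$. This proves (a) on $O$ and on $Z\setminus Z_F$. The contributions of $B'_-$ to the three integrals in \eqref{ind} are $\int_O\phi^*d\Theta$, $\int_{Z\setminus Z_F}\Theta$ and $\int_{B'_-}G^*\Theta$.

\medskip
\noindent\emph{The collar.} Over $B'_+$ neither $h$ nor $\sigma'$ depends on $r$. Thus $\partial_r$ is tangent to $Z'$ and is killed by $dH$ and $dG$, so the collar contributes nothing to the right hand side of \eqref{ind}. For the left hand side, identify $\bR_+\times B'_+$ with $\{r\geq0\}\times E$, so that $H\circ\phi'$ becomes the projection onto $E$. This preserves orientation, because $X$ points out of $\Delta$. Since $d\Theta$ vanishes on the $n$-manifold $E$,
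\[
\phi'^*d(\Theta')=d\chi\wedge\Theta|_E\qquad\text{on }\bR_+\times B'_+ .
\]
This form is integrable by induction. Hence $\Theta$ is integrable on $E$, which completes the proof of (a). As $\int_0^\infty d\chi=-1$, equation \eqref{ind} now reads
\begin{equation}\label{after}
\int_O\phi^*d\Theta-\int_E\Theta=\int_{Z\setminus Z_F}\Theta-\int_{B'_-}G^*\Theta .
\end{equation}
The sum of \eqref{before} and \eqref{after} is (b) for the flow started at time $s_0$.
\end{proof}

If the fiber is compact, take $\Theta=\omega\wedge\pi^*\eta$. By \eqref{finite} and \eqref{fubini}, part (b) is \eqref{limit}, while part (a) supplies the integrability used in Proposition \ref{soft}. So Theorem \ref{main} is proved in this case, with no hypothesis on $\omega$.

\begin{corollary}\label{volume}
Over a compact subset of $B$, the manifolds $\tau_F(\Sigma_F)$ and $\Sigma_F$ have finite volume.
\end{corollary}
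\begin{proof}
In an adapted chart, $Z_F$ contains the product of $\tau_F(\Sigma_F)$ with a disc in the variables $x$. Apply (a) to $\rho(x,y)\,dx_1\wedge\dots\wedge dx_p\wedge\theta$, where $\rho$ is a bump function at the origin and $\theta$ is a compactly supported $(n-p)$-form in the variables $(w,z)$. By Fubini's theorem, every such $\theta$ is integrable on $\tau_F(\Sigma_F)$. Since $F$ is proper over $B$, finitely many of these forms dominate the volume element over a compact set. Finally, $\Sigma_F=\pi(\tau_F(\Sigma_F))$.
\end{proof}

\begin{remark}
Fubini's theorem defines the residues almost everywhere, which suffices for \eqref{limit}. For compactly supported $\omega$ they are in fact smooth. Suppose that $\sigma$ is transversal to the stable manifolds on each fiber of a submersion $\kappa:B\ra Y$. In Case II we can take the components of $\kappa$ among the coordinates $b$, and then $(\sigma',\kappa\circ h)$ has the same property. The integral of $\phi^*\Theta$ over the fibers of $[s_0,\infty)\times V\ra Y$ is the fiber integral of $G^*\Theta$ on $Q$ plus that of $\phi'^*\Theta'$, to which the collar contributes nothing. By induction it converges absolutely and is smooth. Now take for $\kappa$ a small sphere bundle in $U(F)\ra F$.
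\end{remark}

\section{\bf Non-compact fibers}\label{s5}

\begin{definition}\label{complete}
The metric $g$ is vertically complete if every point of $B$ has a compact neighborhood $K$ with the following property. There are smooth, compactly supported functions $\gamma_i:\pi^{-1}(K)\ra[0,1]$ such that $|d\gamma_i|\leq1$ and, on any given compact set, $\gamma_i=1$ for large $i$.
\end{definition}

These are the cut-off functions of \cite[Section 5]{Ci}. They exist if the fiber is compact, if $g$ is complete, or if $g$ is, locally over $B$, comparable to a product metric with complete fiber.

\begin{definition}\label{integrable}
The integrability condition holds if there are finitely many critical manifolds and, for each of them with $p=\codim S(F)\leq k$,
\[
\sup_{q\in\tau_F(\Sigma_F)}\int_{U(q)}|\omega|<\infty .
\]
Here $|\omega|$ is the norm of the integrand of $\int_{U(F)/F}\omega$, which is a $p$-form on $U(q)$ with values in $\Lambda^{k-p}T_q^*F$.
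\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{soft}, only \eqref{limit} is left. As in \cite{Ci}, we cut off. Let $\eta$ be a test form of degree $n-k$ supported in the interior of some $K$ as in Definition \ref{complete}, and let $\Theta=\omega\wedge\pi^*\eta$. Theorem \ref{core} gives
\[
\int_Z\gamma_i\Theta=\int_B\phi_0^*(\gamma_i\Theta)+\int_{\bR_+\times B}\phi^*d(\gamma_i\Theta).
\]
In the metric of Section \ref{s2} we have $|\phi^*d(\gamma_i\Theta)|\leq C(|\phi^*\omega|+|\phi^*d\omega|)$, with $C$ independent of $i$. By dominated convergence and \eqref{finite}, the right hand side tends to $\lim_{t\ra\infty}\int_B\phi_t^*\omega\wedge\eta$. By \eqref{fubini}, over the interior of $K$,
\begin{equation}\label{improper}
\lim_{t\ra\infty}\phi_t^*\omega=\lim_{i\ra\infty}\sum_{\codim S(F)\leq k}\Res^u_F(\gamma_i\omega)\,[\Sigma_F].
\end{equation}
This is \eqref{limit} in the improper sense. Under the integrability condition, $\Theta$ is integrable on $Z$ by Tonelli's theorem and Corollary \ref{volume}. Then $\int_Z\gamma_i\Theta\ra\int_Z\Theta$, and \eqref{fubini} gives \eqref{limit} with absolutely convergent integrals.
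\end{proof}

\begin{remark}\label{norm}
Definition \ref{integrable} is our reading of \cite[(5.2)]{Ci}, a condition whose stated purpose is to give meaning to the residues. The number of critical manifolds is assumed finite there too. For $k=p$ our bound follows from the corresponding bound on the pointwise $g$-norm of $\omega$. For $k>p$ a bound on the $g$-norm does not make the fiber integral converge: take the fiber $\bR\times S^1$ with metric $dx^2+(1+x^2)^2dz^2$, $f=x^2/2$ and $\omega=dx\wedge dz$. Formula \eqref{improper} holds under either reading, since it uses neither. The residues of \cite[Lemma 5.6]{Ci} are likewise defined by inserting $\gamma_i$ and letting $i\ra\infty$.
\end{remark}

\begin{example}\label{counter}
Completeness of each fiber cannot replace Definition \ref{complete}. Let $P=\bR^2\ra\bR$ be the projection $(w,x)\mapsto w$, and choose a smooth $\rho(x)>0$ with integral $1$. Put
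\[
\omega=dw+\rho\,dx,\qquad g=dw^2+(\omega/\rho)^2,\qquad f=\tfrac12(w^2+x^2),\qquad\phi_0(w)=(w,w).
\]
Every fiber is a Euclidean line, $X=x\partial_x$, and $\phi_0$ is transversal to the only stable manifold $\{x=0\}$. We have $d\omega=0$ and $|\omega|_g=\rho$, and the area element of Section \ref{s2} is a smooth function of $w$ times $dw\,dx$. So the tuple is strongly atomic, and the integrability condition holds under either reading. The right hand side of \eqref{limit} is $[0]$, whereas
\[
\phi_t^*\omega=dw+e^t\rho(e^tw)\,dw\ \longrightarrow\ dw+[0].
\]
\end{example}

\appendix
\section{The local lemma for an arbitrary metric}\label{app}

\begin{proof}[Proof of Lemma \ref{local}]
Take an adapted chart $m=(x,y,z)$ at $q$. Then $\dot x$ vanishes on $\{x=0\}$, $\dot y$ vanishes on $\{y=0\}$, and $\dot z$ vanishes on both. By Hadamard's lemma,
\[
\dot x=(L_++A_+(m))x,\qquad\dot y=(-L_-+A_-(m))y,\qquad\dot z=C(m)(x,y),
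\]
where $A_\pm(0)=0$ and $C(m)$ is bilinear. The linearization at $q$ is the Hessian, which is self-adjoint. After linear changes of $x$ and $y$, the matrices $L_\pm$ are therefore diagonal with entries at least $2c$, for some $c>0$. Let $R=\{|x|,|y|,|z|\leq2\ve\}$ and $D=\{|x|\leq\ve\}$, where $\ve$ depends only on the chart and is fixed below. For small $\ve$ we have $\|A_\pm\|\leq c$ on $R$, so along trajectories in $R$
\begin{equation}\label{monotone}
\tfrac{d}{dt}|x|\geq c|x|,\qquad\tfrac{d}{dt}|y|\leq-c|y| .
\end{equation}

For large $T$ the new point $\sigma(w_0)$ is $(0,y_0,0)$ with $|y_0|<\ve$, and $x\circ\sigma$ is a submersion at $w_0$ by transversality. This gives the coordinates $(a,b)$. Choose $\delta>0$ and $N$ so that $|\alpha|,|\beta|\leq\ve$ on $\{|a|\leq\delta\}\times\overline N$. Let $V_s$ be the set of $w\in\{|a|<\delta\}\times N$ whose trajectory $m(t)=\Phi_t\sigma(w)$ stays in $R$ for $0\leq t\leq s$ and satisfies $x(s)\in D$.

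\medskip
\noindent\emph{The boundary value problem.} Given $(\xi,b)\in D\times N$, we look for $(a,b)\in V_s$ with $x(s)=\xi$. Write
\[
m(t)=\big(e^{-c(s-t)}u(t),\ e^{-ct}v(t),\ z(t)\big),\qquad a=e^{-cs}u(0).
\]
By \eqref{monotone}, a trajectory $m$ stays in $R$ if and only if the path $\zeta=(u,v,z)$ does. Suppose $2\ve e^{-cs}<\delta$. By variation of constants, the solutions correspond to the continuous paths $\zeta:[0,s]\ra R$ that satisfy
\begin{align*}
u(t)&=e^{-(s-t)(L_+-c)}\xi-\int_t^se^{-(t'-t)(L_+-c)}A_+(m)\,u\,dt',\\
v(t)&=e^{-t(L_--c)}\alpha(a,b)+\int_0^te^{-(t-t')(L_--c)}A_-(m)\,v\,dt',\\
z(t)&=\beta(a,b)+e^{-cs}\int_0^tC(m)(u,v)\,dt'.
\end{align*}
Write this as $\zeta=\mathcal K(\zeta;s,\xi,b)$ and use the norm $\sup_t\max(|u|,|v|,|z|)$. Since $L_\pm-c\geq c$ and $se^{-cs}\leq1/c$, the three integral terms have size $O(\ve^2)$ and Lipschitz constant $O(\ve)$, uniformly in $s$ and independently of $\sigma$. Fix $\ve$ so that these bounds are at most $\ve/2$ and $1/4$. The other terms have size at most $\ve$. They depend on $\zeta$ only through $a$, so their Lipschitz constant is $O(e^{-cs})$, which is at most $1/4$ for $s\geq s_0$ if $s_0$ is large. Thus $\mathcal K$ is a $\frac12$-contraction. It has a unique fixed point, of norm at most $3\ve/2$, and this defines $a=a_s(\xi,b)$.

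\medskip
\noindent\emph{Smoothness at $s=\infty$.} Rescale $[0,s]$ to $[0,1]$. Then $\mathcal K$ is a smooth map of $(\zeta,s,\xi,b)$, with $\zeta$ in a ball of a fixed Banach space of continuous paths. The parameter $s$ enters only through a factor $s$ in front of the integrals and through decaying exponentials, whose $s$-derivatives are bounded. So each derivative of $\mathcal K$ is $O(s)$. By the implicit function theorem the fixed point is smooth in $(s,\xi,b)$. Differentiating $\zeta=\mathcal K$ repeatedly and using $\|(1-\partial_\zeta\mathcal K)^{-1}\|\leq2$, we find that each derivative of $\zeta$ in $(s,\xi,b)$ is bounded by a power of $s$. Consequently
\[
a=e^{-cs}u(0),\qquad y(s)=e^{-cs}v(s),\qquad z(s)-\beta(a,b)=e^{-cs}\int_0^sC(m)(u,v)\,dt'
\]
decay exponentially, together with all their derivatives. After the substitution $s=-1/r$ they extend by zero to smooth functions across $r=0$. Hence $h=(a_s(\xi,b),b)$ and $\psi=(\xi,y(s),z(s))$ extend smoothly to $r\geq0$ by the formulas in (ii).

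\medskip
\noindent\emph{The remaining properties.} For $r=-1/s$, the map $h(r,\cdot,\cdot)$ is a bijection onto $V_s$ with smooth inverse $w\mapsto(x(\Phi_s\sigma(w)),b)$, and $a_s(0,b)=0$ by \eqref{monotone}. At $a=0$ the matrix $J=\partial x(t)/\partial a$ solves $\dot J=(L_++A_+)J$ with $J(0)=\id$, so $\det J>0$. As $D\times N$ is connected, (i) follows.

Let $w\in V$ with $a\neq0$. By \eqref{monotone}, the times $s\geq s_0$ with $w\in V_s$ form a compact interval $[s_0,s(w)]$, on which $|x|$ increases strictly. Up to time $s(w)$ the trajectory has norm at most $3\ve/2$, so it lies in the interior of $R$. Hence $s(w)$ is the one time in this interval at which $|x|=\ve$, and $s(w)>s_0$. By \eqref{monotone} and the implicit function theorem, $s(w)$ is smooth. Then $w\mapsto\big(-1/s(w),\,x(\Phi_{s(w)}\sigma(w)),\,b\big)$ is a smooth inverse of the map in (iii).

The first half of (iv) is \eqref{monotone}. For the second, $f>f(F)$ on the compact subset $\{|x|=\ve,\ y=0\}\cap R$ of $U(F)\setminus F$. Since $|y(s)|\leq2\ve e^{-cs_0}$, it is enough to have chosen $s_0$ large.
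\end{proof}

\end{document}
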